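# A short order-theoretic proof of dimension reduction for pure C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoine, Perera, Thiel and Vilalta proved that a C\*-algebra is pure if and only if it is $(m,n)$-pure for some $m,n$, if and only if it has controlled comparison and is functionally divisible. We give a short proof of the full theorem by one contraction argument inside the Cuntz semigroup. It needs no ultrapowers, central sequences, Edwards' condition or reduction to the separable case. It also shows that one of the two conditions defining functional divisibility can be dropped from the theorem.

## 1. The theorem

Let $A$ be any C\*-algebra and let $S=\mathrm{Cu}(A)$ be its Cuntz semigroup, with way-below relation $\ll$. Write $x<_s y$ if $(p+1)x\le py$ for some integer $p\ge1$.

A *functional* is a map $\lambda\colon S\to[0,\infty]$ preserving zero, addition, order and suprema of increasing sequences. The *rank* of $x\in S$ is the function $\widehat x(\lambda)=\lambda(x)$. Let $\Sigma^{(d)}$ be the set of $x\in S$ such that every $x'\ll x$ is dominated by a sum of $d$ classes of elements of $A_+$.

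We use the definitions of [APTV].

* $A$ has **$m$-comparison** if $x<_s y_j$ for $j=0,\dots,m$ implies $x\le y_0+\dots+y_m$.
* $A$ is **$n$-almost divisible** if for all $x'\ll x$ and $k\ge1$ there is $y$ with $ky\le x$ and $x'\le(k+1)(n+1)y$.
* $A$ is **$(m,n)$-pure** if it has both properties, and **pure** if it is $(0,0)$-pure. The two properties are then called *almost unperforation* and *almost divisibility*. The former is the same as strict comparison [ERS, Proposition 6.2].
* $A$ has **controlled comparison** if for all $\gamma\in(0,1)$ and $d$ there is $N\ge 1$ such that, for $x,y\in\Sigma^{(d)}$, the inequality $\widehat x\le\gamma\widehat y$ implies $jx\le jy$ for all $j\ge N$.
* $A$ is **functionally divisible** if for all $x'\ll x$, $k\ge1$ and $\varepsilon\in(0,1)$:
  * **(L)** there is $y$ with $ky\le x$ and $(1-\varepsilon)\widehat{x'}\le k\widehat y$;
  * **(U)** there is $z\le x$ with $x'\le kz$ and $(1-\varepsilon)k\widehat z\le\widehat x$.

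Call $e\in S$ *bounded* if $e\ll f$ for some $f\in S$.

**Theorem.** *For every C\*-algebra $A$ the following are equivalent.*

1. *$A$ is pure.*
2. *$A$ is $(m,n)$-pure for some $m,n\ge0$.*
3. *$A$ has controlled comparison and is functionally divisible.*
4. *For every bounded $e\in S$ there is an integer $M\ge1$ such that, for all $x,y\le e$:*
   * **(C)** *if $\widehat x\le2\widehat y$, then $x\le My$;*
   * **(D)** *if $x'\ll x$ and $l\ge1$, then there is $v$ with $lv\le x$ and $x'\le Mlv$.*

### Previous work

The equivalence of (1), (2) and (3) is the main theorem of Antoine, Perera, Thiel and Vilalta [APTV, Theorem 5.7, which contains Theorem C]. Earlier, Winter [W] had obtained (2)⇒(1) for separable, simple, unital algebras of locally finite nuclear dimension. Antoine, Perera, Robert and Thiel [APRT, Theorem 10.5] extended this to all simple algebras.

The proof in [APTV] is the only proof of the general theorem that I know. It has three parts.

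* Controlled comparison is deduced from $m$-comparison by [APRT, Proposition 10.3], which relies on Edwards' condition for quasitraces.
* Functional divisibility is deduced from $n$-almost divisibility in [APTV, 4.5–4.9]. This uses the Robert–Tikuisis divisibility theorem for relative central sequence algebras [RT, Theorem 6.1] and lifts relations from an ultrapower. It also uses countably based subsemigroups, axiom (O7), and infima with idempotents.
* A short argument using both (L) and (U) gives (3)⇒(1) [APTV, Proposition 5.5].

Later papers such as [PTV] and [SV] build on this theorem. Thiel [T] recently proved that strict comparison by traces and the Global Glimm Property imply pureness. There strict comparison is a hypothesis, whereas here it has to be proved.

### What is new

The three lemmas of Section 3 replace all three parts above, together with the results those parts import. They prove (4)⇒(1). The other implications take a few lines each. No result of [APTV], [APRT] or [RT] is used.

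The proof also gives three strengthenings, which to my knowledge are new:

* the criterion (4), in which the constant may depend on $e$;
* controlled comparison and (L) already imply pureness, without (U);
* (1), (2) and (4) are equivalent for every abstract Cu-semigroup satisfying (O5) and (O6).

### The idea

To fit $x$ into $y$, cut off a piece of $x$ small enough that crude comparison puts it into $y$. Remove it from both sides and repeat. The obstacle is that complements in $S$ are only approximate. If $u^-\ll u\le x$, we get $c$ with $u^-+c\le x\le u+c$, and we lose the difference in rank between $u^-$ and $u$.

A telescoping sum makes this loss negligible. If $v_0\ll v_1\ll\dots\ll v_N$, then
$$v_0+\dots+v_{N-1}\ \ll\ v_1+\dots+v_N ,$$
and the right side exceeds the left by at most the single term $v_N$.

Such sums are an order-theoretic form of the familiar Riemann sums for $\tau(a)=\int_0^\infty d_\tau((a-t)_+)\,dt$; compare [T, Lemma 2.2]. Geometric exhaustion arguments in this subject go back to [W]. The device of keeping a spare copy of an element inside its complement, used in Lemma 3, appears in [TV, Lemma 2.2].

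## 2. Standard facts

By [CEI], $S$ is a *Cu-semigroup*. This means that it is a positively ordered abelian monoid in which increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and suprema of increasing sequences. We freely use three immediate consequences.

* To prove $x\le y$, it suffices to prove $x'\le y$ for all $x'\ll x$.
* *Interpolation.* If $x'\ll x$, then $x'\ll x''\ll x$ for some $x''$. In particular, in (D) we may require $x'\ll Mlv$.
* *Shrinking.* If $x\ll ka+b$, then $x\le ka'+b'$ for some $a'\ll a$ and $b'\ll b$.

We need only three further facts. They hold for every C\*-algebra, with no regularity assumption.

**(O5)** [APT, Proposition 4.6]. If $a+b\le y$, $a'\ll a$ and $b'\ll b$, then there is $r$ with $a'+r\le y\le a+r$ and $b'\le r$. The case $b'=b=0$ is allowed.

**(O6)** [R, Proposition 5.1.1]. If $x'\ll x\le a+b$, then there are $a_1\le x,a$ and $s\le x,b$ with $x'\le a_1+s$. In particular, $x'\le a+s$.

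**(F)** [APT, Theorem 5.2.18]. If $\widehat x\le\gamma\widehat y$ for some $\gamma\in(0,1)$, then $x'<_s y$ for every $x'\ll x$.

Fact (F) holds in every Cu-semigroup. It is the Hahn–Banach statement behind the equivalence of strict comparison and almost unperforation.

## 3. Proof of (4)⇒(1)

Assume (4). For the three lemmas, fix a bounded element $e$, its constant $M$, and an integer $k\ge1$. Put
$$T=2kM^2+1,\qquad \theta=\frac{MT}{MT+1}<1 .$$

**Lemma 1 (crude comparison).** *If $x,y\le e$ and $T\widehat x\le\widehat y$, then $2kx\le y$.*

*Proof.* Let $x'\ll x''\ll x$ and put $K=2kM^2$. Since $K\widehat x\le\frac KT\widehat y$, fact (F) gives $p\ge1$ with $pKx''\le py$. By shrinking, $pKx'\le py'$ for some $y'\ll y$.

By (D) with $l=2kM$, there is $v$ with $2kMv\le y$ and $y'\le Kv$. Then $\widehat{x'}\le\widehat v$, so $x'\le Mv$ by (C). Hence $2kx'\le y$. As $x'\ll x$ was arbitrary, $2kx\le y$. ∎

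The next lemma covers $x'$ by $k$ copies of a small piece $u$ and a remainder $s$. Almost no rank is wasted, and the remainder is smaller than $x$ by the fixed factor $\theta$.

**Lemma 2 (cutting).** *Let $x'\ll x\le e$ and $\varepsilon>0$. There are $u,s\le x$ with*
$$x'\ll ku+s,\qquad Tu\le x,\qquad k\widehat u+\widehat s\le(1+\varepsilon)\widehat x,\qquad \widehat s\le\theta\widehat x .$$

*Proof.* Choose $x'\ll x_1\ll x_2\ll x$ and an integer $N\ge1/\varepsilon$. By (D) there is $v$ with $TNv\le x$ and $x_2\ll MTNv$. By shrinking and interpolation, choose
$$v_0\ll v_1\ll\dots\ll v_N=v\qquad\text{with}\qquad x_2\le MTNv_0 .$$
Put $u^-=v_0+\dots+v_{N-1}$ and $u=v_1+\dots+v_N$. Then
$$u^-\ll u\le u^-+v,\qquad Tu\le x,\qquad x_2\le MTu^- .$$

Since $ku^-\ll ku\le x$, (O5) gives $c$ with
$$ku^-+c\le x\le ku+c .$$
Since $x_1\ll x_2\le ku+c$, (O6) gives $s\le x_2,c$ with $x_1\le ku+s$. Thus $x'\ll ku+s$.

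For the first rank estimate, note that
$$ku+s\le ku^-+kv+c\le x+kv,$$
and that $k\widehat v\le\widehat x/N\le\varepsilon\widehat x$. The second follows from
$$(MT+1)s\le x_2+MTc\le MT(u^-+c)\le MTx. \qquad ∎$$

**Lemma 3 (contraction).** *The following statement holds for every $t>0$.*

> $P(t)$: *If $x,y\le e$, $x'\ll x$ and $(1+t)\widehat x\le\widehat y$, then $x'\le kz\le y$ for some $z$.*

*Proof.* By Lemma 1, $P(T)$ holds with $z=x$. We show that
$$P(t)\ \Longrightarrow\ P(\theta t+\varepsilon)\qquad\text{for all } t,\varepsilon>0 .$$
This suffices. Taking $\varepsilon=(1-\theta)t/2$ multiplies $t$ by $(1+\theta)/2<1$, so $P(t)$ holds for arbitrarily small $t>0$, and hence for all $t>0$.

Assume $P(t)$. Let $x,y\le e$ and $x'\ll x$, with $(1+\theta t+\varepsilon)\widehat x\le\widehat y$. Take $u,s$ from Lemma 2. Since $T\widehat u\le\widehat x\le\widehat y$, Lemma 1 gives $2ku\le y$.

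Choose $u'\ll u''\ll u$ and $s'\ll s$ with $x'\le ku'+s'$. Apply (O5) to $ku''+ku\le y$, with $ku'\ll ku''$ and $ku''\ll ku$. We get $r$ with
$$ku'+r\le y\le ku''+r,\qquad ku''\le r .$$
The two rank estimates of Lemma 2 give
$$k\widehat{u''}+(1+t)\widehat s\ \le\ (1+\varepsilon+\theta t)\widehat x\ \le\ \widehat y\ \le\ k\widehat{u''}+\widehat r .$$
It follows that $(1+t)\widehat s\le\widehat r$. Indeed, this is trivial at a functional $\lambda$ with $\lambda(r)=\infty$. At any other functional, $k\lambda(u'')\le\lambda(r)$ is finite and can be cancelled.

Since $s,r\le e$, statement $P(t)$ gives $w$ with $s'\le kw\le r$. Then $z=u'+w$ satisfies
$$x'\le ku'+s'\le kz\le ku'+r\le y. \qquad ∎$$

**End of the proof.** We now let $e$ and $k$ vary, and claim that throughout $S$:

$$\text{if } x'\ll x<_s y \text{ and } k\ge1, \text{ then } x'\le kz\le y \text{ for some } z. \tag{$*$}$$

Suppose $(p+1)x\le py$. Choose $x'\ll x''\ll x$, and then $y'\ll y$ with $(p+1)x''\le py'$. The element $e=x''+y'\ll x+y$ is bounded. Lemma 3 with $t=1/p$, applied to $x'\ll x''$ and $y'$, proves $(*)$.

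The case $k=1$ of $(*)$ shows that $S$ is almost unperforated.

For almost divisibility, let $x'\ll x$ and $k\ge1$, and put $q=k^2+3k+1$. Since $(k+2)x'\ll(k+2)x<_s(k+3)x$, statement $(*)$ gives $z$ with
$$(k+2)x'\le qz\le(k+3)x .$$
Multiplying the right inequality by $k$ and the left one by $k+1$ gives
$$q\,(kz)\le(q-1)x,\qquad (q+1)x'\le q\,(k+1)z .$$
By almost unperforation, $kz\le x$ and $x'\le(k+1)z$. So $A$ is pure. ∎

## 4. The remaining implications

**(1)⇒(2)** is trivial.

**(2)⇒(4).** Take $M=3(m+n+1)$ for every $e$. If $\widehat x\le2\widehat y$ and $x'\ll x$, then $x'<_s3y$ by (F), so $x'\le3(m+1)y$ by $m$-comparison. This proves (C). Condition (D) follows from $n$-almost divisibility, since $(l+1)(n+1)\le Ml$.

**(1)⇒(3).** By (F) and almost unperforation, $\widehat x\le\gamma\widehat y$ with $\gamma\in(0,1)$ implies $x\le y$. So controlled comparison holds with $N=1$.

Given $x'\ll x$, $k$ and $\varepsilon$, choose $l\ge1$ with $(1-\varepsilon)(l+1)\le l$. Almost divisibility gives $v$ with $klv\le x$ and $x'\le(kl+1)v$. Put $y=lv$ and $z=(l+1)v$. Then $ky\le x$, $x'\le kz$, and
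$$(1-\varepsilon)\widehat{x'}\le(1-\varepsilon)k\widehat z\le k\widehat y\le\widehat x .$$
This proves (L). It also proves (U) for $k\ge2$, because then $z\le ky\le x$. For $k=1$, (U) holds with $z=x$.

**(3)⇒(4).** Let $e$ be bounded. Then so is $4e$, so $4e\le[a]$ for some $d$ and some $a=(a_{ij})\in M_d(A)_+$. Since $[a]\le\sum_i[a_{ii}]$, every element below $4e$ lies in $\Sigma^{(d)}$. Let $N$ be given by controlled comparison for this $d$ and $\gamma=\frac12$, and put $M=4N$.

If $x,y\le e$ and $\widehat x\le2\widehat y=\frac12\widehat{4y}$, then $x\le Nx\le4Ny$. This proves (C).

If $x'\ll x\le e$ and $l\ge1$, then (L) with $\varepsilon=\frac12$ gives $v$ with $lv\le x$ and $\widehat{x'}\le2\,\widehat{lv}$. By (C), $x'\le Mlv$. This proves (D) and completes the proof of the Theorem. ∎

Condition (U) was not used in (3)⇒(4), and (2)⇒(4)⇒(1) used only the facts in Section 2. This proves the remaining strengthenings stated in Section 1.

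## References

[APRT] R. Antoine, F. Perera, L. Robert, H. Thiel, *Traces on ultrapowers of C\*-algebras*, J. Funct. Anal. 286 (2024); arXiv:2303.01929. Numbering as quoted in [APTV].

[APT] R. Antoine, F. Perera, H. Thiel, *Tensor products and regularity properties of Cuntz semigroups*, Mem. Amer. Math. Soc. 251 (2018), no. 1199.

[APTV] R. Antoine, F. Perera, H. Thiel, E. Vilalta, *Pure C\*-algebras*, arXiv:2406.11052.

[CEI] K. T. Coward, G. A. Elliott, C. Ivanescu, *The Cuntz semigroup as an invariant for C\*-algebras*, J. Reine Angew. Math. 623 (2008), 161–193.

[ERS] G. A. Elliott, L. Robert, L. Santiago, *The cone of lower semicontinuous traces on a C\*-algebra*, Amer. J. Math. 133 (2011), 969–1005.

[PTV] F. Perera, H. Thiel, E. Vilalta, *Extensions of pure C\*-algebras*, arXiv:2506.10529.

[R] L. Robert, *The cone of functionals on the Cuntz semigroup*, Math. Scand. 113 (2013), 161–186.

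[RT] L. Robert, A. Tikuisis, *Nuclear dimension and $\mathcal Z$-stability of non-simple C\*-algebras*, Trans. Amer. Math. Soc. 369 (2017), 4631–4670.

[SV] A. Seth, E. Vilalta, *Continuous functions over a pure C\*-algebra*, arXiv:2602.14809.

[T] H. Thiel, *Ranks of operators and pureness of C\*-algebras*, arXiv:2610.06761.

[TV] H. Thiel, E. Vilalta, *The Global Glimm Property*, Trans. Amer. Math. Soc. 376 (2023), 4713–4744.

[W] W. Winter, *Nuclear dimension and $\mathcal Z$-stability of pure C\*-algebras*, Invent. Math. 187 (2012), 259–342.
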